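\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title{The average class number of quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
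We give an asymptotic formula for the average class number of all quartic fields, ordered by discriminant. Such a formula was previously known only for quadratic fields. We also find every positive moment of the class number, and its limiting distribution on the scale of the square root of the discriminant. The same method gives the average class number of $2$-extensions of $\Q$ of any degree and of CM fields of degree at most $10$, and it counts principally polarized abelian varieties of dimension at most $6$ with complex multiplication by a maximal order.
\end{abstract}

\section{Introduction}

Gauss \cite[Art.~302]{Gauss} stated a formula for the mean class number of definite binary quadratic forms, which was later proved by Lipschitz and by Mertens (see \cite{Siegel}). The corresponding problem for number fields of degree $n$ asks for the asymptotic behavior of
\begin{equation}\label{E:problem}
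\sum_{[K:\Q]=n,\ D_K\le X} h_K,
\end{equation}
where $h_K$ is the class number and $D_K$ is the absolute value of the discriminant. When $n=2$, the sum is asymptotic to $\frac{1}{3\pi}P_\Q X^{3/2}$, where for a number field $F$ we write
\[
P_F=\prod_{\fp}\Big(1-\frac{1}{\Nm\fp^2(\Nm\fp+1)}\Big).
\]
To our knowledge, not even the order of growth of \eqref{E:problem} has been determined for any $n>2$. The difficulty is that $L$-functions give access only to the product of $h_K$ with the regulator $R_K$, and every field of degree greater than $2$ has units of infinite order.

Our main result solves this problem for $n=4$.

\begin{theorem}\label{T:quartic}
As $X\to\infty$, we have
\[
\sum_{[K:\Q]=4,\ D_K\le X} h_K=\Big(\frac{1}{12\pi^2}\sum_{F}\frac{h_F^2R_FP_F}{D_F^3}\Big)X^{3/2}+O\Big(\frac{X^{3/2}(\log\log X)^3}{\log X}\Big),
\]
where $F$ runs over the real quadratic fields.
\end{theorem}

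The number of quartic fields with $D_K\le X$ is asymptotic to an explicit multiple of $X$ \cite{CDO,Bha05}, so their average class number is asymptotic to an explicit multiple of $\sqrt X$. In Theorem~\ref{T:main} we evaluate the sum of $h_K^s$ for every real $s>0$, and we find the limiting distribution of $h_K/\sqrt{D_K}$.

The main term comes entirely from CM fields. These make up only about a third of the totally complex quartic fields \cite{RY}, but they account for $100\%$ of the ideal classes of all quartic fields. The same thing happens in higher degree. For a set $\cF$ of totally real fields of degree $g$, let
\[
c(\cF)=\frac{2}{3(2\pi)^g}\sum_{F\in\cF}\frac{h_F^2R_FP_F}{|\Aut F|\,D_F^3}.
\]
We call a number field a \emph{$2$-extension} if the Galois group of its normal closure is a $2$-group.

\begin{theorem}\label{T:higher}
\begin{enumerate}
\item Let $g\le5$, and let $\cF$ be the set of all totally real fields of degree $g$. For some $\delta>0$, the sum of $h_K$ over CM fields of degree $2g$ with $D_K\le X$ is $c(\cF)X^{3/2}+O(X^{3/2-\delta})$.
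\item Let $g$ be any power of $2$, and let $\cF$ be the set of totally real $2$-extensions of degree $g$. The sum of $h_K$ over all $2$-extensions of degree $2g$ with $D_K\le X$ is $c(\cF)X^{3/2}+O_g(X^{3/2}/\log X)$.
\end{enumerate}
\end{theorem}

For relative class numbers of CM fields we obtain all sufficiently high moments in every degree, and the first moment up to degree $12$. The latter gives a count of CM points on Siegel modular varieties. Let $A_g(X)$ be the number of isomorphism classes of principally polarized complex abelian varieties of dimension $g$ whose endomorphism ring is the ring of integers of a CM field $K$ of degree $2g$ with $D_K\le X$.

\begin{theorem}\label{T:abelian}
Let $g\le6$. For some $\delta>0$,
\[
A_g(X)=\Big(\frac{1}{3\pi^g}\sum_F\frac{h_FR_FP_F}{|\Aut F|\,D_F^3}\Big)X^{3/2}+O(X^{3/2-\delta}),
\]
where $F$ runs over the totally real fields of degree $g$.
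\end{theorem}

The term indexed by $F$ counts the varieties with real multiplication by $\cO_F$. So in this ordering, every Hilbert modular subvariety attached to a maximal order contains a positive proportion of these points.

\subsection{Methods}

We divide the fields according to whether they are CM. If $K$ is not CM, then an inequality of Remak and Silverman gives $R_K\gg\log D_K$. This is a weak bound, but it is enough once the residue of $\zeta_K$ is known to be much smaller than $\log D_K$ on average. If $K$ is CM, then up to a bounded factor its regulator is that of its maximal totally real subfield $F$. The regulator is then essentially constant as $K$ varies over a fixed $F$, and we are left to average $L(1,\chi)$ over quadratic characters of $F$. No information about the distribution of $h_F$ or $R_F$ is needed, because these numbers enter only through a convergent series.

What is needed is control of the dependence on $F$. In Section~\ref{S:characters} we estimate character sums with an error that is polynomial in $D_F$. In Section~\ref{S:moments} we combine this with a zero density estimate to find the complex moments of $L(1,\chi)$ with the same uniformity. This handles all $F$ with $D_F$ below a small power of $X$. For larger $F$ we can afford to lose a factor of $X^\epsilon$, and Section~\ref{S:tail} treats them with pointwise bounds. Theorems~\ref{T:quartic} and~\ref{T:higher} are proved in Section~\ref{S:main}, and Theorem~\ref{T:abelian} in Section~\ref{S:abelian}. In Section~\ref{S:other} we treat further families, including all solvable sextic fields.

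\subsection{Previous Work}

Siegel \cite{Siegel} found the mean of class number times regulator for indefinite binary quadratic forms. Goldfeld and Hoffstein \cite{GH} treated fundamental discriminants of both signs, and Datskovsky \cite{Dat} found the mean of $h_KR_K$ over the quadratic extensions of any one number field. In particular, the individual terms of the series in Theorem~\ref{T:quartic} can be obtained from his work. The distribution of $L(1,\chi)$ over $\Q$ goes back to Chowla and Erd\H{o}s \cite{CE}. Our treatment of complex moments, and the random Euler product that describes them, follow Granville and Soundararajan \cite{GS}.

For real quadratic fields, the order of growth of the mean class number is unknown, and Hooley \cite{Hooley} gave a conjecture for indefinite forms. The class number has been separated from the regulator when one counts orders by regulator instead of by discriminant. This was done by Sarnak \cite{Sarnak} for real quadratic orders, and by Deitmar and Pavey \cite{DP} for certain totally complex quartic orders.

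Counting fields by summing over a subfield of index two is the approach of Cohen, Diaz y Diaz, and Olivier \cite{CDO} and of Kl\"uners \cite{Klu}. Barquero-Sanchez, Masri, and Thorne \cite{BMT} used it to count CM fields. Lemke Oliver, Wang, and Wood \cite{LOWW} combined it with tail bounds and zero density estimates that are uniform in the subfield in order to average $3$-torsion in class groups, and we use that technique in Sections~\ref{S:moments} and~\ref{S:tail}.

\subsection{Further questions}

We give only an upper bound for the contribution of the quartic fields that are not CM, and we do not determine the mean class number in the two signatures with a real place. A power saving in Theorem~\ref{T:quartic} would imply that almost all of these fields have regulator larger than a fixed power of the discriminant, which appears to be out of reach.

For quartic CM fields we find the moment of order $s$ for all $s>-2$. At $s=-2$, the series giving the constant converges if and only if $\sum_F\kappa_F/(h_F^2D_F)$ does, where $F$ is real quadratic and $\kappa_F$ is the residue of $\zeta_F$. The Cohen--Lenstra heuristics suggest that this sum diverges. Can that be proved?

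\subsection{Technical remarks}

Fields are always counted up to isomorphism, and imaginary quadratic fields are considered to be CM. Section~\ref{S:other} uses the zero-free half-plane recently announced by Cureton and Thorner. Nothing else in the paper depends on it.

We use the following standard bounds without comment. For fields of fixed degree, $D_F^{-\epsilon}\ll\kappa_F\ll D_F^\epsilon$ by the Brauer--Siegel theorem, and $h_F\ll D_F^{1/2+\epsilon}$. If $K/F$ is quadratic with character $\chi$, then $L(1,\chi)=\kappa_K/\kappa_F$, and so
\begin{equation}\label{E:pointwise}
L(1,\chi)^z\ll_{[F:\Q],z,\epsilon}D_K^\epsilon\qquad(z\in\C).
\end{equation}
Implied constants may depend on degrees, on $\epsilon$, on the order of the moment, and on the family of fields (or the weight $\psi$ of Section~\ref{S:tail}). They never depend on an individual field.

\subsection{List of notations}

\noindent
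$D_F$, $h_F$, $R_F$: the absolute value of the discriminant, the class number, and the regulator of $F$\\
$\kappa_F$: the residue of $\zeta_F(s)$ at $s=1$\\
$h_2(F)$: the size of the $2$-torsion subgroup of the class group $\Cl_F$\\
$r_1,r_2$: the numbers of real and of complex places of $F$\\
$\rho_F$: the number $\kappa_F/(2^{r_1+r_2}\zeta_F(2))$\\
$\Nm\fa$, $\omega(\fa)$: the absolute norm of an ideal $\fa$, and the number of primes dividing it\\
$\ff_\chi$: the conductor of an id\`ele class character $\chi$; we set $\chi(\fa)=0$ if $\fa$ is not coprime to $\ff_\chi$\\
signature: a choice $\Sigma$ of a character of $F_v^\times/F_v^{\times2}$ for each infinite place $v$ of $F$\\
$\cX_F^\Sigma(Z)$: the id\`ele class characters $\chi$ of $F$ of order $2$ and signature $\Sigma$ with $\Nm\ff_\chi\le Z$\\
$K_\chi$: the quadratic extension of $F$ attached to $\chi$, for which $D_{K_\chi}=D_F^2\Nm\ff_\chi$\\
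$K^+$, $h_K^-$: the maximal totally real subfield of a CM field $K$, and the quotient $h_K/h_{K^+}$\\
$\CM(\cF,X)$: the CM fields $K$ with $K^+\in\cF$ and $D_K\le X$\\
$\pi_K(x)$: the number of prime ideals of $K$ of norm at most $x$

\section{Uniform character sums over quadratic extensions}\label{S:characters}

The goal of this section is the following estimate. For an ideal $\fa$, let $m(\fa)=\prod_{\fp\mid\fa}(1+\Nm\fp^{-1})^{-1}$ if $\fa$ is the square of an ideal, and let $m(\fa)=0$ otherwise.

\begin{proposition}\label{P:characters}
Let $F$ be a number field of degree $g$, and let $\delta_0=1/(4g+9)$. For every signature $\Sigma$, every nonzero ideal $\fa\subset\cO_F$, and every $Z\ge1$,
\[
\sum_{\chi\in\cX_F^\Sigma(Z)}\chi(\fa)=\rho_Fm(\fa)Z+O_g\big(D_F\Nm\fa\cdot Z^{1-\delta_0}\big).
\]
\end{proposition}

We begin with a bound for a single value of the norm of the conductor.

\begin{lemma}\label{L:conductor}
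The number of quadratic characters of $F$ with $\Nm\ff_\chi=n$ is $O_{g,\epsilon}(h_2(F)n^\epsilon)$.
\end{lemma}

\begin{proof}
There are $O(n^\epsilon)$ ideals of norm $n$. The conductor determines the restriction of $\chi$ to $\cO_\fp^\times$ for each odd prime $\fp$. There are $O_g(1)$ choices for the components of $\chi$ at the places dividing $2\infty$. Two characters for which all of these data agree differ by a character of $\Cl_F/2\Cl_F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:characters}]
Let $\Xi(s)=\sum_\chi\chi(\fa)\Nm\ff_\chi^{-s}$, summed over all $\chi$ of signature $\Sigma$ with $\chi^2=1$. The trivial character contributes $O(1)$ to our sum, so it does no harm to include it. We first write $\Xi$ as a finite sum of Euler products, as in \cite{Wright}.

The summand is a product $\prod_vf_v(\chi_v)$ of local factors. At an infinite place, $f_v$ is the indicator function of $\Sigma_v$. At a prime $\fp\nmid\fa$, it is the norm of the local conductor raised to the power $-s$. At a prime $\fp\mid\fa$, it is $\chi_\fp(\fp)^{v_\fp(\fa)}$ on unramified characters and $0$ on ramified ones. Set
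\[
\widehat f_v(x)=\frac12\sum_{\chi_v}f_v(\chi_v)\chi_v(x),
\]
where $\chi_v$ runs over the characters of $F_v^\times/F_v^{\times2}$.

Choose a finite set $S$ of places, containing those dividing $2\fa\infty$, such that the ring $\cO_S$ of $S$-integers is principal. The id\`ele class group is then the quotient of $\prod_{v\in S}F_v^\times\times\prod_{v\notin S}\cO_v^\times$ by $\cO_S^\times$. The group $\cO_S^\times/\cO_S^{\times2}$ has order $2^{|S|}$, and a character of $\cO_v^\times/\cO_v^{\times2}$ has two extensions to $F_v^\times/F_v^{\times2}$. By orthogonality, for $\Re s>1$ we get
\begin{equation}\label{E:poisson}
\Xi(s)=\sum_{x\in\cO_S^\times/\cO_S^{\times2}}\ \prod_v\widehat f_v(x).
\end{equation}

If $\fp\nmid\fa$, then $f_\fp$ is invariant under twisting by the unramified quadratic character, so $\widehat f_\fp(x)=0$ unless $v_\fp(x)$ is even. The classes in $F^\times/F^{\times2}$ with even valuation at all $\fp\nmid\fa$ number at most $2^{g+\omega(\fa)}h_2(F)$, and this bounds the number of nonzero terms in \eqref{E:poisson}. For such an $x$, let $\chi_x$ be the character of $F(\sqrt x)/F$. Its conductor divides $4\fa$. For $\fp\nmid2\fa$ we have $\widehat f_\fp(x)=1+\chi_x(\fp)\Nm\fp^{-s}$. Hence the term indexed by $x$ is $L(s,\chi_x)G_x(s)$, where
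\[
G_x(s)=\pm2^{-r_1-r_2}\prod_{\fp\nmid2\fa}(1-\Nm\fp^{-2s})\prod_{\fp\mid2\fa}(1-\chi_x(\fp)\Nm\fp^{-s})\widehat f_\fp(x).
\]
In the region $\Re s\ge3/4$, the function $G_x$ is holomorphic and $O_g(2^{\omega(\fa)})$. The convexity bound \cite[\S5.2]{IK} gives $L(3/4+it,\chi_x)\ll(D_F\Nm\fa\,(1+|t|)^g)^{1/8+\epsilon}$. Since $h_2(F)\ll D_F^{1/2+\epsilon}$, it follows that
\begin{equation}\label{E:Xi}
\Xi(3/4+it)\ll D_F\Nm\fa\,(1+|t|)^g.
\end{equation}

Only the term $x=1$ has a pole in this region, namely at $s=1$, and for this term the sign is positive. By Serre's mass formula \cite{Serre}, the reciprocals of the norms of the conductors of the ramified quadratic characters of $F_\fp^\times$ sum to $2/\Nm\fp$. This holds also when $\fp\mid2$. So at $s=1$ we have $\widehat f_\fp(1)=1+\Nm\fp^{-1}$ for all $\fp\nmid\fa$. For $\fp\mid\fa$, the value $\widehat f_\fp(1)$ is $1$ or $0$ according as $v_\fp(\fa)$ is even or odd. The residue of $\Xi$ is therefore $\rho_Fm(\fa)$.

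Let $0<\Delta\le1$. Choose a smooth function $W\colon[0,\infty)\to[0,1]$ that is $1$ on $[0,1]$, vanishes on $[1+\Delta,\infty)$, and satisfies $W^{(j)}\ll_j\Delta^{-j}$. Its Mellin transform is $1+O(\Delta)$ at $s=1$, and it is $O_j(\Delta^{1-j}|s|^{-j})$ for $3/4\le\Re s\le2$ and $j\ge1$. We shift the contour to $\Re s=3/4$ and use \eqref{E:Xi} with $j=g+2$, obtaining
\[
\sum_\chi\chi(\fa)W(\Nm\ff_\chi/Z)=\rho_Fm(\fa)Z+O\big(\rho_F\Delta Z+D_F\Nm\fa\cdot Z^{3/4}\Delta^{-g-1}\big).
\]
By Lemma~\ref{L:conductor}, the terms with $\Nm\ff_\chi>Z$ contribute $O(h_2(F)Z^\epsilon(\Delta Z+1))$. Taking $\Delta=Z^{-1/(4g+8)}$ completes the proof.
\end{proof}

\section{Zero density estimates and moments of $L(1,\chi)$}\label{S:moments}

In this section we compute the moments of $L(1,\chi)$ with explicit dependence on the base field. For $z\in\C$, define
\[
M_F(z)=\prod_\fp\Big(\frac1{q+1}+\frac{q}{2(q+1)}\Big(\Big(1-\frac1q\Big)^{-z}+\Big(1+\frac1q\Big)^{-z}\Big)\Big),\qquad q=\Nm\fp.
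\]
Each factor is $1+O_z(q^{-2})$, so $M_F(z)\ll_{g,z}1$. When $z=1$ the factor is $(q^3+q^2-1)/((q+1)(q^2-1))$, which shows that
\begin{equation}\label{E:M1}
M_F(1)=\zeta_F(2)P_F.
\end{equation}

\begin{proposition}\label{P:moments}
For each $g$ there is $\delta_1\in(0,1/2)$ with the following property. If $F$ has degree $g$, $\Sigma$ is a signature, $z\in\C$, and $Z\ge D_F$, then
\[
\sum_{\chi\in\cX_F^\Sigma(Z)}L(1,\chi)^z=\rho_FM_F(z)Z+O_{g,z}(D_FZ^{1-\delta_1}).
\]
\end{proposition}

We will use a density estimate of Lemke Oliver and Thorner \cite[Proposition A.2]{Pasten}, in the form recorded in \cite[Theorem 4.2]{LOWW}.

\begin{theorem}[Lemke Oliver--Thorner]\label{T:density}
For each $g$ there is $c>0$ such that the following holds for $F$ of degree $g$, for $Q,T>1$, and for $1/2\le\beta<1$. The $L$-functions of the primitive ray class characters of $F$ with conductor of norm at most $Q$ have in total $O_{g,\epsilon}((D_FQT)^{c(1-\beta)+\epsilon})$ zeros in the region $\beta<\Re s<1$, $|\Im s|\le T$.
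\end{theorem}

\begin{proof}[Proof of Proposition~\ref{P:moments}]
We may assume that $Z\ge4$. Let $\eta=\min\{1/8,1/(24c)\}$. Call $\chi\in\cX_F^\Sigma(Z)$ \emph{exceptional} if $L(s,\chi)$ has a zero with $\Re s>1-2\eta$ and $|\Im s|\le Z$. Since $D_F\le Z$, Theorem~\ref{T:density} shows that there are $O(Z^{1/3})$ exceptional characters.

Suppose that $\chi$ is not exceptional and that $|t|\le Z/2$. Consider discs centered at $2+it$. In the open disc of radius $1+2\eta$, the function $\log L(s,\chi)$ is holomorphic, and by convexity its real part is at most $O(\log Z)$. In the disc of radius $1/2$ it is $O(1)$. The Borel--Carath\'eodory theorem bounds it by $O(\log Z)$ in the disc of radius $1+3\eta/2$. The three circles theorem then bounds it by $O((\log Z)^a)$ in the disc of radius $1+\eta$, for some $a=a(\eta)<1$. Thus
\begin{equation}\label{E:Lz}
L(s,\chi)^z\ll Z^\epsilon\qquad(\Re s\ge1-\eta,\ |\Im s|\le Z/2).
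\end{equation}

Define $d_z$ by the Euler product expansion $\zeta_F(s)^z=\sum_\fa d_z(\fa)\Nm\fa^{-s}$, so that $d_z(\fa)\ll\Nm\fa^\epsilon$. Let $y=Z^{\delta_0/2}$, and for every $\chi\in\cX_F^\Sigma(Z)$ put
\[
T(\chi)=\sum_\fa\frac{d_z(\fa)\chi(\fa)}{\Nm\fa}e^{-\Nm\fa/y}=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}L(1+s,\chi)^z\Gamma(s)y^s\,ds.
\]
When $\chi$ is not exceptional, we move the part of the contour with $|\Im s|\le Z/2$ to $\Re s=-\eta$. By \eqref{E:Lz} and the exponential decay of $\Gamma$, this gives $T(\chi)=L(1,\chi)^z+O(y^{-\eta}Z^\epsilon)$. When $\chi$ is exceptional, both $T(\chi)$ and $L(1,\chi)^z$ are $O(Z^\epsilon)$, the latter by \eqref{E:pointwise}. There are $O(D_FZ)$ characters in all, by Proposition~\ref{P:characters} with $\fa=\cO_F$. Therefore
\[
\sum_\chi L(1,\chi)^z=\sum_\chi T(\chi)+O\big(D_FZ^{1+\epsilon}y^{-\eta}+Z^{1/3+\epsilon}\big).
\]

Next we apply Proposition~\ref{P:characters} to each $\fa$, which gives
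\[
\sum_\chi T(\chi)=\rho_FZ\sum_\fa\frac{d_z(\fa)m(\fa)}{\Nm\fa}e^{-\Nm\fa/y}+O(D_FZ^{1-\delta_0}y^{1+\epsilon}).
\]
The function $m$ is supported on squares, and $1-e^{-u}\le u^{1/4}$ for $u\ge0$. So deleting the exponential changes the sum over $\fa$ by $O(y^{-1/4})$. The resulting sum has the Euler product $M_F(z)$. The proposition follows with $\delta_1=\eta\delta_0/3$.
\end{proof}

\section{Summing over the base field}\label{S:tail}

We now let $F$ vary. We say that a complex-valued function $\psi$ on the fields of degree $g$ is \emph{admissible} if there is $\theta\in[1,2)$ such that
\begin{equation}\label{E:admissible}
\sum_{D_F\le Y}|\psi(F)|\,h_2(F)\ll Y^\theta\qquad(Y\ge1).
\end{equation}
The main result of this section is the following.

\begin{theorem}\label{T:sum}
Let $\psi$ be admissible, let $z\in\C$, and choose a signature $\Sigma_F$ for each $F$. There is $\delta>0$ such that
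\[
\sum_F\psi(F)\sum_{\chi\in\cX_F^{\Sigma_F}(X/D_F^2)}L(1,\chi)^z=X\sum_F\frac{\psi(F)\rho_FM_F(z)}{D_F^2}+O(X^{1-\delta}),
\]
and the series on the right converges absolutely.
\end{theorem}

\begin{proof}
Let $Y=X^{\delta_1/4}$. If $D_F\le Y$, then $X/D_F^2\ge D_F$, so Proposition~\ref{P:moments} applies. The error terms for these $F$ add up to
\[
\ll\sum_{D_F\le Y}|\psi(F)|D_F(X/D_F^2)^{1-\delta_1}\ll X^{1-\delta_1}Y^2=X^{1-\delta_1/2}.
\]
For the tail, Lemma~\ref{L:conductor}, \eqref{E:pointwise}, and partial summation give
\[
\sum_{D_F>Y}|\psi(F)|\sum_{\chi\in\cX_F^{\Sigma_F}(X/D_F^2)}|L(1,\chi)^z|\ll X^{1+\epsilon}\sum_{D_F>Y}\frac{|\psi(F)|h_2(F)}{D_F^2}\ll X^{1+\epsilon}Y^{\theta-2}.
\]
Since $\rho_FM_F(z)\ll D_F^\epsilon$, the series converges absolutely, and its terms with $D_F>Y$ contribute $O(Y^{\theta-2+\epsilon})$. We may take $\delta=(2-\theta)\delta_1/5$.
\end{proof}

We will also need to discard a thin set of extensions. Call a field $K$ of degree $2g$ \emph{generic} if some prime $p>2g+1$ divides $D_K$ exactly once.

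\begin{lemma}\label{L:thin}
If $\psi$ satisfies \eqref{E:admissible}, then the sum of $|\psi(F)|$ over the pairs $(F,\chi)$ for which $K_\chi$ is not generic and $D_{K_\chi}\le X$ is $O(X^{\theta/2+\epsilon})$.
\end{lemma}

\begin{proof}
For such a pair, $\Nm\ff_\chi$ is the product of a squarefull number and a divisor of $(2g+1)!\,D_F$. Given $F$, there are $O(X^{1/2+\epsilon}/D_F)$ such integers up to $X/D_F^2$. By Lemma~\ref{L:conductor}, the sum is
\[
\ll X^{1/2+\epsilon}\sum_{D_F\le\sqrt X}\frac{|\psi(F)|h_2(F)}{D_F}\ll X^{\theta/2+2\epsilon}.\qedhere
\]
\end{proof}

\section{Averages of class numbers}\label{S:main}

In this section we prove a refinement of Theorem~\ref{T:quartic}, together with Theorem~\ref{T:higher}. For $F$ totally real of degree $g$, put
\[
b_F^-=\frac{2}{(2\pi)^g\sqrt{D_F}},\qquad b_F=h_Fb_F^-.
\]
For a set $\cF$ of such fields, put
\[
C_\cF(z)=\sum_{F\in\cF}\frac{\rho_F\,b_F^z\,M_F(z)}{|\Aut F|\,D_F^2},
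\]
and define $C_\cF^-(z)$ in the same way with $b_F^-$ in place of $b_F$. Since $\kappa_F=2^{g-1}h_FR_F/\sqrt{D_F}$, equation \eqref{E:M1} gives
\begin{equation}\label{E:C1}
C_\cF(1)=\frac1{(2\pi)^g}\sum_{F\in\cF}\frac{h_F^2R_FP_F}{|\Aut F|D_F^3},\qquad
C_\cF^-(1)=\frac1{(2\pi)^g}\sum_{F\in\cF}\frac{h_FR_FP_F}{|\Aut F|D_F^3}.
\end{equation}

Let $\mathbb X_\fp$ be independent random variables, indexed by the primes of $F$, that take the value $0$ with probability $1/(\Nm\fp+1)$ and are otherwise equally likely to be $1$ or $-1$. The product $\mathbb L_F=\prod_\fp(1-\mathbb X_\fp/\Nm\fp)^{-1}$ converges almost surely, and $\log\mathbb L_F$ has characteristic function $\tau\mapsto M_F(i\tau)$.

\begin{theorem}\label{T:main}
Let $\cF$ be the set of real quadratic fields. For every real $s>0$, as $X\to\infty$,
\begin{equation}\label{E:moments}
\sum_{[K:\Q]=4,\ D_K\le X}h_K^s=\frac{2C_\cF(s)}{s+2}X^{1+s/2}+O\Big(X^{1+s/2}\Big(\frac{(\log\log X)^3}{\log X}\Big)^s\Big).
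\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{E:distribution}
\lim_{X\to\infty}\frac1X\#\{K:[K:\Q]=4,\ D_K\le X,\ h_K>t\sqrt{D_K}\}=\sum_{F\in\cF}\frac{\rho_F}{2D_F^2}\,\mathrm{Prob}(b_F\mathbb L_F>t).
\end{equation}
\end{theorem}

We treat CM fields in Section~\ref{SS:CM} and the remaining fields in Section~\ref{SS:nonCM}, and we combine the two in Section~\ref{SS:proof}.

\subsection{CM fields}\label{SS:CM}

\begin{theorem}\label{T:CM}
Let $\cF$ be a set of totally real fields of degree $g$, and let $z\in\C$. If the function that equals $b_F^z$ on $\cF$ and vanishes elsewhere is admissible, then for some $\delta>0$,
\[
\sum_{K\in\CM(\cF,X)}\Big(\frac{h_K}{\sqrt{D_K}}\Big)^z=C_\cF(z)X+O(X^{1-\delta}).
\]
The same statement holds with $b_F$, $h_K$, and $C_\cF$ replaced by $b_F^-$, $h_K^-$, and $C_\cF^-$.
\end{theorem}

Let $K=K_\chi$ be a CM field with $K^+=F$. Let $\mu_K$ be its group of roots of unity, let $w_K=|\mu_K|$, and let $Q_K=[\cO_K^\times:\mu_K\cO_F^\times]\in\{1,2\}$. Then $R_K=2^{g-1}R_F/Q_K$ \cite[Proposition 4.16]{Was}. Dividing the class number formula for $K$ by the one for $F$, we get
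\begin{equation}\label{E:cnf}
\frac{h_K^-}{\sqrt{D_K}}=\frac{Q_Kw_K}{2}\,b_F^-L(1,\chi),\qquad\frac{h_K}{\sqrt{D_K}}=\frac{Q_Kw_K}{2}\,b_FL(1,\chi).
\end{equation}

\begin{lemma}\label{L:generic}
If the CM field $K$ is generic, then $Q_K=1$ and $w_K=2$, no nontrivial automorphism of $F$ extends to $K$, and $K$ has no proper CM subfield.
\end{lemma}

\begin{proof}
Let $p>2g+1$ divide $D_K=D_F^2\Nm\ff_\chi$ exactly once. Then $p$ is unramified in $F$. Exactly one prime $\fp$ of $F$ above $p$ ramifies in $K$, and $\Nm\fp=p$.

If $w_K>2$, then $K=F(\mu_K)$. Every prime factor of $w_K$ is at most $2g+1$, so $\fp$ would be unramified in $K$. Thus $w_K=2$. If $Q_K=2$, then some unit $u$ satisfies $\bar u=-u$. So $K$ is generated over $F$ by the square root of a unit, and again $\fp$ would be unramified.

If $\tau\in\Aut F$ extends to $K$, then it fixes $\fp$. The decomposition group of $\fp$ in $\Gal(F/F^\tau)$ is trivial, because $\fp$ is unramified of degree one over $\Q$. Hence $\tau=1$.

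Finally, suppose that $K'\subsetneq K$ is a CM field, and let $F'=K'^+$. Then $K=K'F$ and $[F:F']\ge2$. The prime $\fp'=\fp\cap F'$ ramifies in $K'$ and is unramified in $F$. So every prime of $F$ above $\fp'$ ramifies in $K$. The product of their norms is $(\Nm\fp')^{[F:F']}$, which is divisible by $p^2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CM}]
Let $\Sigma_F$ be the signature that is nontrivial at every real place. The fields in $\CM(\{F\},X)$ correspond to the orbits of $\Aut F$ on $\cX_F^{\Sigma_F}(X/D_F^2)$. By Lemma~\ref{L:generic}, the orbit of a generic field is free, and for such a field the factor $Q_Kw_K/2$ in \eqref{E:cnf} is $1$. For any field this factor lies between $1$ and $O_g(1)$. So Lemma~\ref{L:thin} and \eqref{E:pointwise} give
\[
\sum_{K\in\CM(\cF,X)}\Big(\frac{h_K}{\sqrt{D_K}}\Big)^z=\sum_{F\in\cF}\frac{b_F^z}{|\Aut F|}\sum_{\chi\in\cX_F^{\Sigma_F}(X/D_F^2)}L(1,\chi)^z+O(X^{\theta/2+\epsilon}).
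\]
Now apply Theorem~\ref{T:sum}. The proof for $h_K^-$ is identical.
\end{proof}

\begin{corollary}\label{C:CM}
Theorem~\ref{T:CM} applies in each of the following cases:
\begin{enumerate}
\item to $h_K$, if $\Re z\ge0$ and $\cF$ has $O(Y^{1+\epsilon})$ members with $D_F\le Y$;
\item to $h_K$, if $g=2$ and $\Re z>-2$;
\item to $h_K^-$, for any $g$ and $\cF$, if $\Re z>g/2-2-1/g$.
\end{enumerate}
If also $z=s>-2$ is real, then in the first two cases there is $\delta>0$ such that
\[
\sum_{K\in\CM(\cF,X)}h_K^s=\frac{2C_\cF(s)}{s+2}X^{1+s/2}+O(X^{1+s/2-\delta}).
\]
In the third case the same formula holds with $h_K^-$ and $C_\cF^-$.
\end{corollary}

\begin{proof}
In the first case, $b_F^z\ll D_F^\epsilon$ and $h_2(F)\ll D_F^{1/2+\epsilon}$, so \eqref{E:admissible} holds with any $\theta>3/2$. In the second case we may assume that $\Re z<0$. We have $b_F\gg D_F^{-1/2}$, and genus theory gives $h_2(F)\ll D_F^\epsilon$, so any $\theta>1+|\Re z|/2$ works.

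In the third case we use two known bounds. There are $O(Y^{(g+2)/4})$ fields of degree $g$ with $D_F\le Y$ \cite{Schmidt}, and $h_2(F)\ll D_F^{1/2-1/(2g)+\epsilon}$ \cite[Theorem 1.1]{BSTTTZ}. The hypothesis on $z$ says exactly that
\[
\frac{g+2}4+\frac12-\frac1{2g}-\frac{\Re z}2<2.
\]
The last assertions follow by partial summation.
\end{proof}

\subsection{Fields that are not CM}\label{SS:nonCM}

Silverman \cite{Sil}, building on work of Remak, proved that there are $c_n,\gamma_n>0$ such that a field $K$ of degree $n\ge2$ with $\gamma_nD_K>1$ satisfies $R_K\ge c_n(\log\gamma_nD_K)^{r-r'}$. Here $r$ is the unit rank of $K$, and $r'$ is the largest unit rank of a proper subfield. We have $r=r'$ only when $K$ is CM. Thus $R_K\gg_n\log D_K$ for all other fields, and the class number formula gives
\begin{equation}\label{E:nonCM}
h_K\ll_n\frac{\sqrt X}{\log X}\,\kappa_K\qquad(K\text{ not CM},\ D_K\le X).
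\end{equation}
It remains to bound $\kappa_K$ on average.

\begin{lemma}\label{L:imprimitive}
Let $\mathcal G$ be a set of fields of degree $g$ having $O(Y^{1+\epsilon})$ members with $D_F\le Y$, and let $s>0$. The sum of $h_K^s$ over the quadratic extensions $K$ of members of $\mathcal G$ that are not CM and have $D_K\le X$ is $O(X^{1+s/2}(\log X)^{-s})$.
\end{lemma}

\begin{proof}
The function that equals $\kappa_F^s$ on $\mathcal G$ and vanishes elsewhere is admissible. Each $F$ has at most $2^g$ signatures, and $\kappa_{K_\chi}=\kappa_FL(1,\chi)$. So $2^g$ applications of Theorem~\ref{T:sum} give $\sum_K\kappa_K^s\ll X$. Now use \eqref{E:nonCM}.
\end{proof}

For quartic fields with no quadratic subfield, we use the following weak form of a result of Lemke Oliver, Thorner, and Zaman \cite[\S2]{LOTZ}.

\begin{theorem}[Lemke Oliver--Thorner--Zaman]\label{T:LOTZ}
There is a constant $A\ge1$ such that, for $X\ge3$, all but $O(X^{1/2})$ of the $S_4$-quartic fields $K$ with $D_K\le X$ satisfy $\pi_K(x)-\pi_\Q(x)\ll x/(\log x)^2$ for all $x\ge(\log X)^A$.
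\end{theorem}

\begin{lemma}\label{L:primitive}
Let $s>0$. For large $X$, the sum of $h_K^s$ over the quartic fields with no quadratic subfield and $D_K\le X$ is $O\big(X^{1+s/2}(\log\log X)^{3s}(\log X)^{-s}\big)$.
\end{lemma}

\begin{proof}
These fields have Galois group $A_4$ or $S_4$, and none of them is CM. There are $O(X^{0.78})$ with group $A_4$ \cite{BSTTTZ}. For those, and for the exceptions in Theorem~\ref{T:LOTZ}, the bound $h_K\ll X^{1/2+\epsilon}$ suffices.

For any other $K$, comparing the Euler products of $\zeta_K$ and $\zeta$ gives
\[
\log\kappa_K=\lim_{u\to1^+}\Big(\sum_\fp\Nm\fp^{-u}-\sum_pp^{-u}\Big)+O(1).
\]
Let $y=(\log X)^A$. The primes of norm at most $y$ contribute at most $3\log\log y+O(1)$. By Theorem~\ref{T:LOTZ} and partial summation, the rest contribute $O(1)$, uniformly for $1<u\le2$. Thus $\kappa_K\ll(\log\log X)^3$. There are $O(X)$ such fields \cite{Bha05}, so the lemma follows from \eqref{E:nonCM}.
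\end{proof}

\subsection{Proofs of the main theorems}\label{SS:proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:quartic}]
The quartic CM fields are exactly the CM fields with $K^+\in\cF$. By Corollary~\ref{C:CM}, they give the main term of \eqref{E:moments}. The other quartic fields are covered by Lemma~\ref{L:imprimitive}, with $\mathcal G$ the set of all quadratic fields, and by Lemma~\ref{L:primitive}. This proves \eqref{E:moments}. Theorem~\ref{T:quartic} is the case $s=1$, by \eqref{E:C1} with $g=|\Aut F|=2$.

For \eqref{E:distribution}, the same two lemmas and partial summation show that the sum of $h_K/\sqrt{D_K}$ over the quartic fields with $D_K\le X$ that are not CM is $o(X)$. So only $o(X)$ of them have $h_K>t\sqrt{D_K}$.

Let $\nu_X$ be the measure that places mass $1/X$ at $\log(h_K/\sqrt{D_K})$ for each $K\in\CM(\cF,X)$. Let $\nu$ be the sum over $F\in\cF$ of $\rho_F/(2D_F^2)$ times the law of $\log(b_F\mathbb L_F)$. Then $\nu$ is a finite measure with Fourier transform $C_\cF(i\tau)$. By Theorem~\ref{T:CM} with $z=i\tau$ and L\'evy's continuity theorem, $\nu_X$ converges weakly to $\nu$.

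It remains to see that $\nu$ has no atoms. By another theorem of L\'evy, a convergent sum of independent discrete random variables has no atoms if the product of the masses of their largest atoms is $0$. This applies to $\log\mathbb L_F$, since every atom of $\mathbb X_\fp$ has mass at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:higher}]
For $g\le5$ there are $O(Y)$ fields of degree $g$ with $D_F\le Y$ \cite{DH,CDO,Bha05,Bha10}. The first part therefore follows from Corollary~\ref{C:CM} and \eqref{E:C1}.

There are $O(Y^{1+\epsilon})$ $2$-extensions of degree $g$ with $D_F\le Y$ \cite[Corollary 7.3]{KM}. The $2$-extensions of degree $2g$ are exactly the quadratic extensions of these, and a CM field $K$ is a $2$-extension if and only if $K^+$ is. So the second part follows from Corollary~\ref{C:CM}, \eqref{E:C1}, and Lemma~\ref{L:imprimitive}.
\end{proof}

\section{Counting abelian varieties with complex multiplication}\label{S:abelian}

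In this section we deduce Theorem~\ref{T:abelian}. Fix a CM field $K$ of degree $2g$, with $F=K^+$ and different $\mathfrak D_K$. Consider triples $(A,\lambda,\iota)$, where $(A,\lambda)$ is a principally polarized complex abelian variety of dimension $g$ and $\iota\colon\cO_K\to\End A$ is an embedding that carries complex conjugation to the Rosati involution.

We recall their classification \cite[\S\S8, 14]{Shimura}. Up to isomorphism, the triples correspond to pairs $(\fa,\xi)$, where $\fa$ is a fractional ideal of $K$ and $\xi\in K^\times$ satisfies
\[
\bar\xi=-\xi,\qquad\xi\fa\bar\fa\mathfrak D_K=\cO_K.
\]
Here $(\fa,\xi)$ is identified with $(\gamma\fa,\xi/(\gamma\bar\gamma))$ for $\gamma\in K^\times$. The CM type of the triple consists of the embeddings under which $\xi$ has positive imaginary part. If the type is not induced from a proper CM subfield, then $A$ is simple and $\iota$ is an isomorphism. The following count is standard, and we include the proof for completeness.

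\begin{lemma}\label{L:triples}
There are $2^gh_K^-/Q_K$ isomorphism classes of triples.
\end{lemma}

\begin{proof}
The norm $\Cl_K\to\Cl_F$ is surjective, since $K/F$ is ramified at infinity. So its kernel has order $h_K^-$. Choose $\xi_0\neq0$ with $\bar\xi_0=-\xi_0$. The different of $K/F$ is generated by elements $x-\bar x$, which lie in $\xi_0F$. Hence $\xi_0\mathfrak D_K$ is extended from an ideal of $F$, and the surjectivity of the norm shows that a pair $(\fa,\xi)$ exists.

The classes of pairs are then permuted simply transitively by the group of pairs $(\fb,\beta)$ with $\beta\in F^\times$ and $\fb\bar\fb=\beta\cO_K$, taken modulo those of the form $(\gamma\cO_K,\gamma\bar\gamma)$. This group is an extension of $\ker(\Cl_K\to\Cl_F)$ by $\cO_F^\times/\Nm_{K/F}\cO_K^\times$, and the latter has order $2^g/Q_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:abelian}]
Every $(A,\lambda)$ with $\End A\cong\cO_K$ comes from a triple, because complex conjugation is the only positive involution of $K$. So there are at most $2^gh_K^-$ of them.

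Suppose that $K$ is generic. By Lemma~\ref{L:generic}, we have $Q_K=1$, the map $\iota$ is an isomorphism for every triple, and $\Aut K$ is generated by complex conjugation. Two triples give the same $(A,\lambda)$ exactly when they differ by an element of $\Aut K$. Complex conjugation changes the CM type, so it fixes no triple. The number of $(A,\lambda)$ is therefore $2^{g-1}h_K^-$.

Let $\cF$ be the set of all totally real fields of degree $g$. Since $g\le6$, we have $1>g/2-2-1/g$. So $b_F^-$ is admissible, and the third case of Corollary~\ref{C:CM} applies with $s=1$. By Lemma~\ref{L:thin}, \eqref{E:cnf}, and \eqref{E:pointwise}, the sum of $h_K^-$ over the fields in $\CM(\cF,X)$ that are not generic is $O(X^{(1+\theta)/2+\epsilon})$. Hence
\[
A_g(X)=2^{g-1}\cdot\tfrac23\,C_\cF^-(1)X^{3/2}+O(X^{3/2-\delta}),
\]
and \eqref{E:C1} gives the stated constant.
\end{proof}

\section{Averages for other families}\label{S:other}

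Cureton and Thorner have announced that the Dedekind zeta function of every number field has no zeros with $\Re s>31/32$ (see \cite[\S1]{BV} for this statement). The results of this section rely on their theorem. With it, the fields that are not CM can be handled using only an upper bound for their number.

\begin{theorem}\label{T:other}
Let $\mathcal K$ be a set of fields of degree $n\ge2$ having $O(X)$ members with $D_K\le X$, and let $s>0$. For large $X$, the sum of $h_K^s$ over the members that are not CM and have $D_K\le X$ is
\[
O\Big(X^{1+s/2}\Big(\frac{(\log\log X)^{n-1}}{\log X}\Big)^s\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{E:nonCM}, it is enough to show that $\kappa_K\ll(\log\log3D_K)^{n-1}$, which we do by Littlewood's classical argument. For $L=K$ and for $L=\Q$, the function $(u-1)\zeta_L(u)/(u+1)$ is holomorphic and nonzero when $\Re u>31/32$. It is bounded there by a fixed power of $D_K(|\Im u|+3)$. So the Borel--Carath\'eodory theorem gives
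\[
\log\frac{\zeta_K(u)}{\zeta(u)}\ll\log\big(D_K(|\Im u|+3)\big)\qquad(\Re u\ge63/64).
\]
The Dirichlet coefficients $a(k)$ of the left side are supported on prime powers, and $|a(p^j)|\le(n-1)/j$. Shifting a Mellin integral as in the proof of Proposition~\ref{P:moments}, we obtain
\[
\sum_k\frac{a(k)}ke^{-k/y}=\log\kappa_K+O(y^{-1/64}\log3D_K).
\]
Take $y=(\log3D_K)^{64}$. The left side is at most $(n-1)\log\log y+O(1)$, as required.
\end{proof}

\begin{corollary}
Let $\cF_g$ be the set of totally real fields of degree $g$.
\begin{enumerate}
\item The sum of $h_K$ over the sextic fields with solvable normal closure and $D_K\le X$ is asymptotic to $c(\cF_3)X^{3/2}$.
\item Suppose that there are $O(X)$ fields of degree $n\ge2$ with $D_K\le X$, and, if $n$ is even, that the same holds in degree $n/2$. Then \eqref{E:problem} is asymptotic to $c(\cF_{n/2})X^{3/2}$ if $n$ is even, and it is $o(X^{3/2})$ if $n$ is odd.
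\end{enumerate}
\end{corollary}

\begin{proof}
The second part is immediate from Theorem~\ref{T:other} and Corollary~\ref{C:CM}. Every sextic CM field is solvable, so the first part follows in the same way once we know that there are $O(X)$ solvable sextic fields with $D_K\le X$.

A primitive solvable group has prime power degree, so such a field has a cubic or a quadratic subfield. Those with a cubic subfield number $O(X)$, by Theorem~\ref{T:sum} with $\psi=1$ and $z=0$. Now let $k$ be a quadratic field. By \cite[Corollary 3.2]{LOWW}, it has $O(D_k^{1+\epsilon}h_2(k)^{2/3}Z)$ non-Galois cubic extensions whose relative discriminant has norm at most $Z$. The discriminant of a cyclic cubic extension is the square of its conductor, so the argument of Lemma~\ref{L:conductor} shows that there are $O(h_kZ^{1/2+\epsilon})$ cyclic ones. We put $Z=X/D_k^3$ and sum over $k$ with $D_k\le X^{1/3}$. Since $h_2(k)\ll D_k^\epsilon$, the total is $O(X)$.
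\end{proof}

\end{document}
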